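\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fslc}{\mathfrak{F}_{\mathrm{slc}}}

\begin{document}
\title{A short proof of boundedness of stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

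\begin{abstract} We give a short proof of the theorem of Hacon, M\textsuperscript{c}Kernan
and Xu that stable pairs of fixed dimension and volume, with coefficients in a DCC set,
form a bounded family.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the boundedness theorem of Hacon,
M\textsuperscript{c}Kernan and Xu, \cite[1.1]{HMX18}:

\begin{theorem}\label{t_main} Let $n$ be a positive integer, let $d$ be a positive
rational number and let $I\subset [0,1]$ be a DCC set.  Let $\Fslc(n,d,I)$ be the set of
semi log canonical pairs $(X,\Delta)$ for which
\begin{enumerate}
\item $X$ is projective and $n$-dimensional,
\item every coefficient of $\Delta$ lies in $I$, and
\item $K_X+\Delta$ is an ample $\Q$-divisor with $(K_X+\Delta)^n=d$.
\end{enumerate}

Then $\Fslc(n,d,I)$ is bounded.  Consequently it equals $\Fslc(n,d,I_0)$ for some finite
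subset $I_0\subset I$.
\end{theorem}

By the earlier papers \cite{HMX13} and \cite{HMX14}, the normal pairs in this set are log
birationally bounded.  The hard step in going from birational boundedness to boundedness
is:

\begin{theorem}\label{t_models} Let $Z\to U$ be a projective morphism with connected
fibres to a smooth variety.  Let $(Z,B)$ be log smooth over $U$, with coefficients in
$[0,1]\cap\Q$.

Suppose that one closed fibre $(Z_0,B_0)$ is of log general type and has a log canonical
model.  Then over a dense open subset of $U$ the pair $(Z,B)$ has a flat log canonical
model, whose fibres are the log canonical models of the fibres of $(Z,B)$.
\end{theorem}

Boundedness is what makes the moduli spaces of Koll\'ar and Shepherd-Barron \cite{KSB88}
of finite type.  For surfaces it is due to Alexeev \cite{Alexeev94}.  In \cite{HMX18},
see also the survey \cite{HMX18s}, \eqref{t_models} comes from a stronger theorem on good
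minimal models in families, whose proof fills \S\S 3--6 of that paper and much of \S 2.
That proof goes by induction on the dimension and compares several runs of the MMP with
their restrictions to a fibre.  It uses the analytic extension theorem of \cite{BP12},
the results on log canonical pairs of \cite{Birkar12} and \cite{HX13}, gluing of
semi-ampleness \cite{FG14}, and a base point free theorem for abundant divisors.

We need none of these.  We prove \eqref{t_models} from one application of \cite{BCHM10}
on the central fibre, the invariance of plurigenera for kawamata log terminal pairs of
log general type \cite{HMX13}, and Deligne's degeneration theorem \cite{Deligne71}.  The
first two are already used to establish birational boundedness.  We do not recover the
more general theorem \cite[1.2]{HMX18}, which \eqref{t_main} does not require.  Minimal
models and abundance for all log canonical pairs have recently been announced,
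\cite{OpenAI26a} and \cite{OpenAI26b}.  They would imply \eqref{t_models}, but they lie
much deeper and play no part here.

The proof of \eqref{t_models} runs as follows.  Shrinking the boundary a little, we find
a model $(Y,\Gamma)$ of the central fibre on which $K_Y+\Gamma$ is semi-ample and
$K_Y+\lambda\Gamma$ is ample for some $\lambda<1$, \eqref{l_model}.  The plurigenera of
$K_Z+tB$ are invariant for $\lambda\leq t<1$.  On taking $\Proj$, this alone gives a flat
deformation of $Y$ together with the line bundle $L=\cO_Y(r(K_Y+\Gamma))$.

It remains to lift a general section $s$ of $L$, one order at a time, \eqref{t_lift}.
The obstruction lies in $H^1(Y,L)$.  On an \'etale cover $\tilde V$ of a smooth open
subset of $Y$, the section $s$ has an $r$th root $\theta$, which is a form of top degree
$n$.  The obstruction to lifting $s$ maps to $r$ times the obstruction to lifting
$\theta$.  The latter dies in $H^{n+1}(\tilde V,\C)$, because topological classes always
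lift.  But Deligne's theorem implies that $H^1(Y,L)$ injects into $H^{n+1}(\tilde V,\C)$,
\eqref{l_inject}.  So there is no obstruction.

An example shows why some such argument is needed.  Suppose that $B=E$ is a prime divisor
and that the log canonical model of the central fibre just contracts $E_0$ to a point.
Then $(K_{Z_0}+E_0)|_{E_0}=K_{E_0}$ is torsion, and to contract the nearby divisors $E_u$
we must know that $K_{E_u}$ is torsion.  An arbitrary deformation of a torsion line
bundle need not be torsion, so we have to use the fact that this one is canonical.

Lifting pluricanonical forms by taking roots and applying Hodge theory is an idea of
Levine \cite{Levine83}.  Koll\'ar and Mori \cite[12.5.5]{KM92} extended it to log
terminal varieties which are smooth in codimension two, and Cao and P\u aun \cite{CP20}
gave an $L^2$ version.  The closest recent work is that of Li and Rao \cite{LR26} and of
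Hu and Liu \cite{HL26} on K\"ahler families.  They deform each step of an MMP of the
central fibre and then apply these lifting theorems, with no boundary or with
coefficients less than one.  The difficulty in \eqref{t_main} lies in the components of
coefficient one.  Our contribution is the short proof of \eqref{t_lift}, which allows any
log canonical pair, and the direct passage from there to \eqref{t_models}.  Lemma
\eqref{l_inject} is an injectivity theorem in the manner of Esnault and Viehweg
\cite{EV92}, see also \cite{Ambro14}; the Leray map in its proof is used for a similar
purpose in \cite{HL26}.  In \S 5 we deduce \eqref{t_main}.  That section is a shortened
form of \cite[\S 7]{HMX18} and its ideas are theirs, but no result of \cite{HMX18} is
assumed.

\makeatletter
\renewcommand{\thetheorem}{\thesubsection.\arabic{theorem}}
\@addtoreset{theorem}{subsection}
\makeatother

\section{Preliminaries}

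\subsection{Notation and conventions}\label{ss_notation}

We work over $\C$ and use the language of \cite{KM98}, except that $a(P,X,\Delta)$
denotes the \emph{log} discrepancy.  All boundaries have rational coefficients; in
\eqref{t_main} this is forced by (3).  Log canonical models are always birational.

A \textit{log smooth family} $(Z,B)\to U$ consists of a projective morphism with
connected fibres to a smooth variety and a boundary $B$ with simple normal crossings
support, such that $Z$ and all strata of $B$ are smooth over $U$.

A set of pairs is \textit{bounded} if each member is isomorphic to a closed fibre of one
flat projective family $(\cX,\Sigma)\to U$.  Here $U$ is a finite disjoint union of
smooth varieties, $K_{\cX}+\Sigma$ is $\Q$-Cartier, and the support of $\Sigma\geq 0$
avoids the generic points and the codimension one singular points of every fibre.

Let $(X,\Delta)$ be a projective log canonical pair.  We write $R_m(X,\Delta)$ for the
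space of rational $m$-canonical forms $\theta$ such that
\[
\ord_P\theta\geq -m\mult_P\Delta
\]
for every prime divisor $P$ on $X$, and we put $R(X,\Delta)=\bigoplus_m R_m(X,\Delta)$.
In this way the rings of birational pairs can be compared.  If $Z$ is a smooth projective
variety birational to $X$, then $\Delta_Z$ denotes the strict transform of $\Delta$ plus
the sum of the divisors contracted by $Z\dashrightarrow X$.  As $(X,\Delta)$ is log
canonical,
\[
R(X,\Delta)\subset R(Z,\Delta_Z),
\]
with equality if $Z\to X$ is a morphism.

Suppose that $K_X+\Delta$ is big.  Then $(X,\Delta)$ has a log canonical model if and
only if some truncation $\bigoplus_m R_{mr}(X,\Delta)$ is finitely generated, and the
model has the same ring, see \cite[1.26]{Kollar13}.  If $K_X+\Delta$ is ample then the
ring determines the pair: $X$ is its $\Proj$, and for $m$ sufficiently divisible
$-m\mult_P\Delta$ is the least value of $\ord_P$ on $R_m(X,\Delta)$.

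\subsection{The volume}

\begin{theorem}\label{t_birational} Fix $n$ and a DCC set $I\subset [0,1]$.  Let
$\mathfrak{D}$ be the set of irreducible projective log canonical pairs $(X,\Delta)$ of
dimension $n$, with coefficients in $I$, such that $K_X+\Delta$ is big.
\begin{enumerate}
\item The volumes $\vol(X,K_X+\Delta)$ of the pairs in $\mathfrak{D}$ form a DCC set.
\item There is a positive integer $c$ such that $K_X+c(K_X+\Delta)$ is big for every pair
in $\mathfrak{D}$.
\item Given $d$, there are finitely many log smooth families $(Z,B)\to U$, with $B$
reduced, such that every $(X,\Delta)\in\mathfrak{D}$ of volume $d$ is birational to a
closed fibre $Z_u$ of one of them, with $\Delta_{Z_u}\leq B_u$.
\end{enumerate}
\end{theorem}
\begin{proof} \cite[1.3]{HMX14} gives (1), and an integer $m$ such that $m(K_X+\Delta)$
defines a birational map for every pair in $\mathfrak{D}$.  Put $c=(2n+1)m$.  By
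\cite[2.3.4]{HMX13}, $K_X+c(K_X+\Delta)$ is big and defines a birational map.  By
\cite[3.1]{HMX13}, pairs with this last property, with bounded volume and with non-zero
coefficients bounded away from zero, are log birationally bounded.  Resolving the
bounding family and stratifying its base gives (3).
\end{proof}

The next lemma is a variant of \cite[2.2.2]{HMX18} and of the results of \cite{FKL16}.

\begin{lemma}\label{l_volume} Let $(X,\Delta)$ and $(X',\Delta')$ be birational
projective log canonical pairs with the same positive volume.

If $R(X,\Delta)\subset R(X',\Delta')$ then the two rings are equal.
\end{lemma}
\begin{proof} Passing to a common log resolution, we may assume that $X=X'$ is smooth, of
dimension $n$.  Let $P$ be a prime divisor.  Choose an admissible flag of subvarieties
$X\supset P\supset\dots\supset\{x\}$, with valuation $\nu$, and a generator $\omega$ of
$\omega_X$ at $x$.  Let $O\subset\mathbb{R}^n$ be the closed convex hull of the points
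\[
\frac 1m\nu(\theta/\omega^m),\qquad 0\neq\theta\in R_m(X,\Delta),\quad m>0,
\]
and define $O'\supset O$ in the same way from $\Delta'$.  These sets are translates of
the Okounkov bodies of $K_X+\Delta$ and $K_X+\Delta'$.  By \cite[Theorem A]{LM09} both
are convex bodies of Euclidean volume $\vol(X,K_X+\Delta)/n!>0$, and so $O=O'$.

The first coordinate of $\nu$ is $\ord_P$, and it is at least $-\mult_P\Delta$ on $O$.
Hence $\ord_P\theta\geq -m\mult_P\Delta$ for every $\theta\in R_m(X,\Delta')$.
\end{proof}

\subsection{Deformation invariance}

\begin{theorem}[{\cite[1.8]{HMX13}}]\label{t_klt} Let $(Z,B)\to U$ be a log smooth
family.
\begin{enumerate}
\item $\vol(Z_u,K_{Z_u}+B_u)$ does not depend on $u\in U$.
\item If this volume is positive, $\lfloor B\rfloor=0$ and $mB$ is integral, where $m$ is
a positive integer, then $h^0(Z_u,m(K_{Z_u}+B_u))$ does not depend on $u\in U$.
\end{enumerate}
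\end{theorem}

\begin{lemma}\label{l_nakayama} Let $\cY$ be flat and projective over a Noetherian local
ring $(A,\m)$, with closed fibre $Y$, and let $\mathcal{L}$ be a line bundle on $\cY$.

A submodule of $H^0(\cY,\mathcal{L})$ which surjects onto $H^0(Y,\mathcal{L}|_Y)$ is
equal to $H^0(\cY,\mathcal{L})$.
\end{lemma}
\begin{proof} The map $H^0(\cY,\mathcal{L})\otimes A/\m\to H^0(Y,\mathcal{L}|_Y)$ is
surjective, so it is bijective by \cite[III.12.11]{Hartshorne77}.  Now apply Nakayama's
lemma.
\end{proof}

\subsection{DCC sets}

\begin{lemma}\label{l_dcc} Let $J\subset\mathbb{R}$ be a DCC set, and order $J^k$
coordinatewise.
\begin{enumerate}
\item Any subset $\cP\subset J^k$ has finitely many minimal elements, and each element of
$\cP$ dominates one of them.
\item If $J\subset(0,\infty)$ then a given number $d$ is a sum of elements of $J$ in only
finitely many ways.
\end{enumerate}
\end{lemma}
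\begin{proof} Every sequence in $J^k$ has a non-decreasing subsequence.  This excludes
infinite antichains and infinite descending chains, which gives (1).  In (2) the number
$k$ of terms is at most $d/\min J$, and the $k$-tuples with sum $d$ form an antichain.
\end{proof}

\subsection{Semi log canonical pairs}

A \textit{gluing datum} $(Y,\Gamma,D,\tau)$ consists of
\begin{itemize}
\item a projective log canonical pair $(Y,\Gamma)$, possibly disconnected, with
$K_Y+\Gamma$ ample,
\item a reduced divisor $D\leq\lfloor\Gamma\rfloor$, with normalisation $D^\nu$, and
\item an involution $\tau$ of $D^\nu$ which is not the identity on any component and
which preserves the different $\Diff_{D^\nu}(\Gamma-D)$.
\end{itemize}
A projective semi log canonical pair $(X,\Delta)$ with $K_X+\Delta$ ample has a gluing
datum: $Y$ is the normalisation, $K_Y+\Gamma$ is the pullback of $K_X+\Delta$, $D$ is the
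conductor and $\tau$ exchanges the two branches over a node.

\begin{theorem}[Koll\'ar, {\cite[5.13]{Kollar13}}]\label{t_glue} Over an algebraically
closed field of characteristic zero, every gluing datum arises in this way from a pair
$(X,\Delta)$, which is unique up to isomorphism.
\end{theorem}

\subsection{Log canonical models}

\begin{lemma}\label{l_model} Let $(Z,B)$ be a projective log smooth pair, where $B$ is a
boundary, which has a log canonical model $(X,\Delta)$.

Then there are a rational number $0<\lambda<1$ and a birational contraction
$f\colon Z\dashrightarrow Y$ to a normal projective variety such that, if $\Gamma=f_*B$,
\begin{enumerate}
\item $(Y,\Gamma)$ is log canonical and $K_Y+\Gamma$ is semi-ample,
\item $K_Y+\lambda\Gamma$ is ample, and
\item $R(Z,tB)=R(Y,t\Gamma)$ for every rational $t\in[\lambda,1]$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $p\colon W\to Z$ be a log resolution such that $q\colon W\to X$ is a
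morphism, and let $C=B_W$.  Then
\[
K_W+C=q^*(K_X+\Delta)+F,
\]
where $F\geq 0$ is $q$-exceptional.  Pick a rational number $0<\epsilon<1$ smaller than
every non-zero coefficient of $F$.  The pair $(W,(1-\epsilon)C)$ is kawamata log terminal
and $q$ is birational.  By \cite[1.2]{BCHM10} this pair has a log canonical model
$h\colon W\dashrightarrow Y$ over $X$.  Let $g\colon Y\to X$ be the induced morphism and
let $\Gamma=h_*C$.

Over $X$ we have $K_W+(1-\epsilon)C\sim_{\Q}F-\epsilon C$, and for $m$ sufficiently
divisible
\[
q_*\cO_W(m(F-\epsilon C))\subset q_*\cO_W(mF)=\cO_X.
\]
Each component of $F$ has positive coefficient in $F-\epsilon C$.  It therefore lies in
the stable base locus of $F-\epsilon C$ over $X$, and so $h$ contracts it.  Thus
\[
K_Y+\Gamma=g^*(K_X+\Delta),
\]
which gives (1) and shows that $h$ is $(K_W+C)$-non-positive.  By convexity $h$ is
$(K_W+tC)$-non-positive, so that $R(W,tC)=R(Y,t\Gamma)$, for $1-\epsilon\leq t\leq 1$.
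As $K_Y+(1-\epsilon)\Gamma$ is $g$-ample and $K_X+\Delta$ is ample, (2) holds for some
rational $\lambda\in(1-\epsilon,1)$.

Finally write $K_W+tC=p^*(K_Z+tB)+E_t$.  The divisor $E_t$ is $p$-exceptional and affine
in $t$.  We have $E_1\geq 0$, and as $Z$ is smooth every $p$-exceptional divisor has
positive coefficient in $E_0$, hence in $E_\lambda$.  So $R(W,tC)=R(Z,tB)$, which gives
(3).  Moreover every $p$-exceptional divisor lies in the stable base locus of
$K_W+\lambda C$, and is contracted by $h$.  Hence $f=h\circ p^{-1}$ is a birational
contraction and $f_*B=\Gamma$.
\end{proof}

\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}

\section{Lifting pluricanonical forms}

In this section $(Y,\Gamma)$ is an irreducible projective log canonical pair of dimension
$n$, $r\geq 2$ is an integer such that $r(K_Y+\Gamma)$ is Cartier, and
\[
L=\cO_Y(r(K_Y+\Gamma)).
\]
On a smooth open subset $V$ disjoint from $\Gamma$ we have $L|_V=\omega_V^{\otimes r}$.
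Cohomology is taken in the analytic topology; on projective schemes this makes no
difference.

\begin{lemma}\label{l_inject} Let $s\in H^0(Y,L)$ be a non-zero section, with divisor of
zeroes $D$.  Put $\Lambda=\Gamma+\frac{r-1}rD$ and suppose that $(Y,\Lambda)$ is log
canonical.  Let $V$ be a smooth open subset of $Y\setminus\Supp\Lambda$ which contains
all of its codimension one points.  Let $\tilde V\to V$ be the \'etale $\mu_r$-cover,
possibly disconnected, of $r$th roots of $s$ in $\omega_V$, and let $\theta$ be the
tautological $n$-form on $\tilde V$, so that $\theta^r=s$.

Then the composition
\[
H^1(Y,L)\longrightarrow H^1(\tilde V,\Omega^n_{\tilde V})\longrightarrow H^{n+1}(\tilde V,\C)
\]
is injective.  Here the first map is induced by $\sigma\mapsto(\sigma/s)\theta$ and the
second by the inclusion of $\Omega^n_{\tilde V}[-n]$ in the de Rham complex.
\end{lemma}
\begin{proof} Resolving the normalisation of $Y$ in $\tilde V$ equivariantly, we get a
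smooth projective $\mu_r$-equivariant compactification $W$ of $\tilde V$ and a morphism
$h\colon W\to Y$, such that $h^{-1}(V)=\tilde V$ and $G=W\setminus\tilde V$ is a simple
normal crossings divisor.

The map $\sigma\mapsto(\sigma/s)\theta$ identifies the rational sections of $L$ with the
rational $n$-forms on $W$ on which $\mu_r$ acts as it does on $\theta$.  We claim that it
identifies $L$ with the corresponding eigensheaf of $h_*\omega_W(G)$.

Write $K_W+\Lambda'=h^*(K_Y+\Lambda)$, and let $(\sigma)$ be the divisor of $\sigma$ as a
rational section of $L$.  Since $\theta^r=s$, the divisor of $\theta$ is $h^*D-\Lambda'$,
and so the divisor of $(\sigma/s)\theta$ is $h^*(\sigma)-\Lambda'$.  A prime divisor $Q$
on $W$ lies above a divisor $P$ over $Y$, with some ramification index $e$.  The
ramification formula, see the proof of \cite[5.20]{KM98}, gives
\[
\ord_Q\bigl((\sigma/s)\theta\bigr)+1=e\bigl(\mult_P(\sigma)+a(P,Y,\Lambda)\bigr).\tag{$*$}
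\]

Work over an open subset of $Y$.  If $\sigma$ is regular then $(\sigma/s)\theta$ is
regular on $\tilde V$, and by ($*$) it has at worst simple poles along $G$.  Conversely
suppose that $(\sigma/s)\theta$ is a section of $\omega_W(G)$, and let $P$ be a prime
divisor on $Y$.  If $P$ meets $V$ then $\sigma$ is regular along $P$, because $s$ and
$\theta$ do not vanish over $V$.  Otherwise $P$ is a component of $\Lambda$, so that
$a(P,Y,\Lambda)<1$.  Then ($*$) shows that the integer $\mult_P(\sigma)$ is greater than
$-1$.  As $Y$ is normal, $\sigma$ is regular.  This proves the claim.

The map in the statement therefore factors as
\[
H^1(Y,L)\to H^1(Y,h_*\omega_W(G))\to H^1(W,\omega_W(G))\to H^{n+1}(\tilde V,\C).
\]
The first arrow is the inclusion of a direct summand.  The second is the edge map of the
Leray spectral sequence in degree one, which is always injective.  The third is injective
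because $\omega_W(G)=\Omega^n_W(\log G)$ and the spectral sequence
\[
E_1^{p,q}=H^q(W,\Omega^p_W(\log G))\Longrightarrow H^{p+q}(\tilde V,\C)
\]
degenerates at $E_1$, \cite[3.2.13]{Deligne71}.
\end{proof}

\begin{theorem}\label{t_lift} Let $V$ be a smooth open subset of $Y\setminus\Supp\Gamma$
which contains all of its codimension one points.  Let $\cY$ be a flat deformation of $Y$
over an Artin local $\C$-algebra $(A,\m)$ with residue field $\C$, let $\cV\subset\cY$ be
the open subscheme supported on $V$, and let $\cM$ be a line bundle on $\cY$ extending
$L$.

If
\begin{enumerate}
\item $L$ is generated by global sections, and
\item the identification $L|_V=\omega_V^{\otimes r}$ extends to an isomorphism
$\cM|_{\cV}\simeq\omega_{\cV/A}^{\otimes r}$,
\end{enumerate}
then $H^0(\cY,\cM)\to H^0(Y,L)$ is surjective.
\end{theorem}
\begin{proof} The image is a linear subspace, so it is enough to lift a general section
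$s$.  By Bertini's theorem on a log resolution, $(Y,\Gamma+D)$ is log canonical, where
$D$ is the divisor of zeroes of $s$.  After removing $D$ from $V$ we are in the situation
of \eqref{l_inject}, whose notation we keep.  The cover $\tilde V\to V$ extends uniquely
to an \'etale cover $\tilde{\cV}\to\cV$.

We may assume that $\m\neq 0$.  Pick $0\neq\delta\in\m$ with $\m\delta=0$.  By induction
on the length of $A$, the section $s$ has a lift over $A/(\delta)$.  Lift this further to
sections $s_i$ of $\cM$ on the members of an affine open cover of $\cY$.  By flatness
$\delta\cM\simeq L$, so that
\[
s_i-s_j=\delta\sigma_{ij}
\]
for a cocycle $(\sigma_{ij})$ with values in $L$.  If its class $o\in H^1(Y,L)$ is zero
then the $s_i$ can be corrected so that they glue, and we are done.

By (2), over $\cV$ we may regard $s_i$ as a nowhere vanishing relative $r$-canonical
form.  Its pullback to $\tilde{\cV}$ has a unique $r$th root $\theta_i$ which reduces to
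$\theta$ modulo $\m$.  Since
\[
\Bigl(\theta_j+\frac{\delta}r\,\frac{\sigma_{ij}}s\,\theta\Bigr)^r=s_j+\delta\sigma_{ij}=s_i,
\]
uniqueness gives
\[
\delta\,\frac{\sigma_{ij}}s\,\theta=r(\theta_i-\theta_j).
\]
Thus the image of $o$ in $H^1(\tilde V,\Omega^n_{\tilde V})$ is killed by the top row of
the diagram
\[
\begin{CD}
H^1(\tilde V,\Omega^n_{\tilde V}) @>{\delta}>> H^1(\tilde V,\Omega^n_{\tilde{\cV}/A})\\
@VVV @VVV\\
H^{n+1}(\tilde V,\C) @>{\delta}>> H^{n+1}(\tilde V,A).
\end{CD}
\]
For the right hand column, note that $\tilde{\cV}$ is smooth over $A$, hence locally a
product, so that the holomorphic de Rham complex $\Omega^\bullet_{\tilde{\cV}/A}$
resolves the constant sheaf $A$.  The diagram commutes because multiplication by $\delta$
is a map of complexes $\Omega^\bullet_{\tilde V}\to\Omega^\bullet_{\tilde{\cV}/A}$.

The bottom row is injective, since $\C\delta$ is a direct summand of the vector space
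$A$.  Hence $o$ maps to zero in $H^{n+1}(\tilde V,\C)$, and $o=0$ by \eqref{l_inject}.
\end{proof}

\section{Log canonical models in families}

\begin{proposition}\label{p_extend} Let $(Z,B)\to U$ be a log smooth family and let
$0\in U$ be a closed point.  Let $Z_A$ be the base change of $Z$ to the local ring
$(A,\m)$ of $U$ at $0$.

If $(Z_0,B_0)$ has a log canonical model then
\[
H^0(Z_A,r(K_{Z/U}+B))\longrightarrow H^0(Z_0,r(K_{Z_0}+B_0))
\]
is surjective for every sufficiently divisible positive integer $r$.
\end{proposition}
\begin{proof} Apply \eqref{l_model} to $(Z_0,B_0)$, to get $\lambda$,
$f\colon Z_0\dashrightarrow Y$ and $\Gamma$.  Put
\begin{align*}
N&=r(K_{Z/U}+\lambda B), & M&=r(K_{Z/U}+B),\\
N_Y&=r(K_Y+\lambda\Gamma), & M_Y&=r(K_Y+\Gamma).
\end{align*}
We take $r\geq 2$ so divisible that all four divisors are Cartier, $M_Y$ is base point
free, and $N_Y$ is very ample with section ring generated in degree one.  For integers
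$a$, $b\geq 0$ let
\[
S_{a,b}=H^0(Z_A,aN+bM).
\]
If $a\geq 1$ then $aN+bM=(a+b)r(K_{Z/U}+tB)$, where $\lambda\leq t<1$, and
$K_{Z_0}+tB_0$ is big.  By \eqref{t_klt}, Grauert's theorem and (3) of \eqref{l_model},
$S_{a,b}$ is then a free $A$-module of finite rank and
\[
S_{a,b}\otimes A/\m=H^0(Y,aN_Y+bM_Y)\qquad(a\geq 1).\tag{$**$}
\]

\textit{Step 1: we deform $Y$ and $M_Y$.}  Let $S=\bigoplus_{a\geq 0}S_{a,0}$.  By ($**$)
and Nakayama's lemma, applied in each degree, $S$ is generated in degree one over
$S_{0,0}=A$, and $\bigoplus_{a\geq 1}S_{a,b}$ is a finitely generated $S$-module for each
$b$.  Let $\cM_b$ be the coherent sheaf which this module defines on
\[
\cY=\Proj S.
\]
Both $\cY$ and $\cM_b$ are flat over $A$, the closed fibre of $\cY$ is $Y$, and
$\cM_b|_Y=\cO_Y(bM_Y)$.  It follows that $\cM_b$ is a line bundle.  Put $\cM=\cM_1$.  The
multiplication map $\cM^{\otimes b}\to\cM_b$ is an isomorphism, as it is one on $Y$.

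Away from the base locus of $S_{1,0}$ the natural map $\phi\colon Z_A\dashrightarrow\cY$
is a morphism, and there are natural maps $\phi^*(\cM_b(a))\to\cO(aN+bM)$, compatible
with multiplication.  So a section $s$ of $\cM_b(a)$ gives a rational section $\phi^*s$
of $aN+bM$.

\textit{Step 2: we lift sections to $\cY$.}  As $f$ is a birational contraction and
$\Gamma=f_*B_0$, the map $f$ identifies an open subset of $Z_0\setminus\Supp B_0$ with an
open subset $V$ of $Y\setminus\Supp\Gamma$ which contains all of its codimension one
points.  By ($**$), $\phi$ is a morphism near $V$, and on $V$ it agrees with $f$.

Let $Z_k$ and $\cY_k$ be the base changes to $A_k=A/\m^k$.  A morphism between flat
$A_k$-schemes which is an isomorphism modulo $\m$ is an isomorphism.  Hence $\phi$
identifies the open subschemes of $Z_k$ and $\cY_k$ supported on $V$; call this scheme
$\cV_k$.  The natural map
\[
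\cM|_{\cV_k}\longrightarrow\cO(M)|_{\cV_k}=\omega_{\cV_k/A_k}^{\otimes r}
\]
is the identity modulo $\m$, so it too is an isomorphism.  By \eqref{t_lift},
$H^0(\cY_k,\cM)\to H^0(Y,M_Y)$ is surjective for every $k$.  These spaces are finite
dimensional, so the inverse limit also surjects.  By the theorem on formal functions,
\[
H^0(\cY,\cM)\longrightarrow H^0(Y,M_Y)=H^0(Z_0,M|_{Z_0})
\]
is surjective.

\textit{Step 3: we return to $Z_A$.}  Let $s\in H^0(\cY,\cM)$.  The rational section
$\phi^*s$ of $M$ is regular near $V$ and agrees with $s|_Y$ on $V$.  It only remains to
show that it is regular everywhere.

By ($**$) and \eqref{l_nakayama} the map $S_{1,b}\to H^0(\cY,\cM_b(1))$ is surjective.
So if we fix $0\neq x\in S_{1,0}$ then
\[
x\cdot(\phi^*s)^b\in S_{1,b}\qquad\text{for every } b\geq 1.
\]
Letting $b$ tend to infinity, we see that $\phi^*s$ has no pole along any prime divisor
of the regular scheme $Z_A$.
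\end{proof}

\begin{proof}[Proof of \eqref{t_models}] Pick $r$ as in \eqref{p_extend}, such that
$\bigoplus_b R_{br}(Z_0,B_0)$ is generated in degree one, and let $M=r(K_{Z/U}+B)$.  The
image of
\[
\operatorname{Sym}^bH^0(Z_A,M)\longrightarrow H^0(Z_A,bM)
\]
surjects onto $H^0(Z_0,bM|_{Z_0})$, and so this map is surjective by \eqref{l_nakayama}.
Hence the section ring of $M$ on the generic fibre $Z_\eta$ is finitely generated.  As
$M$ is big on $Z_\eta$ by \eqref{t_klt}, $(Z_\eta,B_\eta)$ has a log canonical model
$(X_\eta,\Delta_\eta)$.

This means that $K_{X_\eta}+\Delta_\eta$ is ample and that on a common resolution, with
projections $p$ and $q$, every $p$-exceptional divisor is $q$-exceptional and
\[
p^*(K_{Z_\eta}+B_\eta)=q^*(K_{X_\eta}+\Delta_\eta)+F,
\]
with $F\geq 0$ exceptional for $q$.  Spread these data out over a dense open subset of
$U$.  After shrinking it, the model is flat with normal fibres and the same properties
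hold on every fibre.
\end{proof}

\section{Boundedness of moduli}

Fix $n$, $d$ and $I$ as in \eqref{t_main}.  To prove boundedness we may assume that
$I\subset\Q$ and that $I$ contains $0$ and $1$.

\begin{lemma}\label{l_finite} There are finitely many log smooth families
$(Z,\Theta)\to U$ such that every normal irreducible $(X,\Delta)\in\Fslc(n,d,I)$ is the
log canonical model of a closed fibre of one of them.
\end{lemma}
\begin{proof} Let $\mathfrak{D}$ and $c$ be as in \eqref{t_birational}.  Choose $d'>d$
such that no pair in $\mathfrak{D}$ has volume in $(d,d']$.  Choose a rational number
$0<\epsilon<1/(c+1)$ such that $(1-(c+1)\epsilon)^nd'\geq d$, and put
$\lambda=1-\epsilon$.  If $(W,C)\in\mathfrak{D}$ is log smooth then
\[
K_W+\lambda C=(1-(c+1)\epsilon)(K_W+C)+\epsilon\bigl(K_W+c(K_W+C)\bigr),
\]
and the last term is big.  By the choice of $d'$ it follows that
\[
\vol(W,K_W+\lambda C)\leq d\qquad\text{implies}\qquad\vol(W,K_W+C)\leq d.\tag{$\dagger$}
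\]

Let $(Z',B')\to U$ be one of the families in (3) of \eqref{t_birational}.  As
$(Z',\lambda B')$ is kawamata log terminal, by \cite[2.36]{KM98} it has a log resolution
$g\colon Z\to Z'$ such that
\[
K_Z+\Psi=g^*(K_{Z'}+\lambda B')+E,
\]
where $\Psi$ is a boundary with smooth support and $E\geq 0$ is exceptional.  Let $B$ be
the strict transform of $B'$ plus the sum of the exceptional divisors.  Over a dense open
subset of $U$, the pair $(Z,B)$ is a log smooth family, each $g_u$ is birational, and the
exceptional divisor of $g$ restricts to that of $g_u$.  After a finite \'etale base
change every component of $B$ has irreducible fibres.  By Noetherian induction we may
assume that all of this holds over $U$.

Suppose that $X$ is birational to $Z'_u$, with $\Delta_{Z'_u}\leq B'_u$.  Then
$\Delta_{Z_u}=\Phi_u$ for a unique divisor $0\leq\Phi\leq B$, whose coefficients lie in
$I$.  We claim that
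\[
R(Z_u,\lambda\Phi_u)\subset R(X,\Delta)\subset R(Z_u,\Phi_u).
\]
Only the first inclusion needs proof.  Let $\theta\in R_m(Z_u,\lambda\Phi_u)$ and let $P$
be a prime divisor on $X$.  If $P$ is a divisor on $Z_u$ then
$\ord_P\theta\geq -m\lambda\mult_P\Delta\geq -m\mult_P\Delta$.  If $P$ is exceptional
over $Z_u$ then $\ord_P\theta\geq 0$, because
\[
\theta\in R_m(Z'_u,\lambda B'_u)=R_m(Z_u,\Psi_u)
\]
and $(Z_u,\Psi_u)$ is canonical, the support of $\Psi_u$ being smooth.  This proves the
claim.  The claim and ($\dagger$) give
\[
\vol(Z_u,K_{Z_u}+\Phi_u)=d.
\]

Let $\cP$ be the set of divisors $0\leq\Theta\leq B$, with coefficients in $I$, such that
the fibres of $(Z,\Theta)$ have volume $d$.  By \eqref{t_klt} this can be checked on any
one fibre, and so $\Phi\in\cP$.  By \eqref{l_dcc}, $\Phi\geq\Theta$ for one of the
finitely many minimal elements $\Theta$ of $\cP$.  Two applications of \eqref{l_volume}
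give
\[
R(X,\Delta)=R(Z_u,\Phi_u)=R(Z_u,\Theta_u).
\]
By \S\ref{ss_notation}, $(X,\Delta)$ is the log canonical model of $(Z_u,\Theta_u)$.
\end{proof}

\begin{proposition}\label{p_normal} The normal pairs in $\Fslc(n,d,I)$, connected or not,
form a bounded set.
\end{proposition}
\begin{proof} The volumes of the connected components add up to $d$.  By
\eqref{t_birational} and \eqref{l_dcc} there are finitely many possible lists of these
volumes.  Disjoint unions are parametrised by products of bases, so we may restrict to
irreducible pairs.

By \eqref{l_finite} it is then enough to bound the log canonical models of the closed
fibres of one log smooth family $(Z,\Theta)\to U$.  If no closed fibre has such a model
there is nothing to do.  Otherwise \eqref{t_models} bounds the models of the fibres over
a dense open subset.  We stratify the complement into smooth varieties and conclude by
induction on $\dim U$.
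\end{proof}

\begin{proof}[Proof of \eqref{t_main}] Let $\mathfrak{G}$ be the set of gluing data
$(Y,\Gamma,D,\tau)$ of the pairs in $\Fslc(n,d,I)$.  We first put $\mathfrak{G}$ in a
family.

By \eqref{p_normal} the pairs $(Y,\Gamma)$ are fibres of a family $(\cY,\Sigma)\to U$,
and by construction $K_{\cY}+\Sigma$ is ample over $U$.  After stratifying $U$ and taking
finite \'etale covers, distinct components of $\Sigma$ restrict to distinct prime
divisors on each fibre.  Taking one copy of $U$ for each choice of components, we may
assume that $D$ is always the fibre of a fixed divisor $\cD\leq\lfloor\Sigma\rfloor$.
Stratifying again, we may assume that the normalisation $\cD^\nu$ is flat over $U$, and
that both $\cD^\nu$ and the different commute with restriction to fibres.

Let $H$ be the pullback to $\cD^\nu$ of a Cartier multiple of $K_{\cY/U}+\Sigma$.  It is
ample over $U$.  As $\tau$ preserves the different, adjunction gives
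$\tau^*H_u\simeq H_u$.  So the Hilbert polynomial of the graph of $\tau$, with respect to
$H\boxtimes H$, is $j\mapsto\chi(D^\nu,H_u^{\otimes 2j})$, which is one of finitely many
polynomials.  The graphs of automorphisms with these Hilbert polynomials form an open
subscheme $J$, of finite type, of the relative Hilbert scheme of
$\cD^\nu\times_U\cD^\nu$.  Over $J$ there is a universal automorphism, and every member
of $\mathfrak{G}$ is the fibre over a closed point of $J$.

We now glue.  Let $J_0\subset J$ be any set of closed points whose fibres belong to
$\mathfrak{G}$.  We show by Noetherian induction on the closure of $J_0$ that the
corresponding semi log canonical pairs are bounded.  Let $T$ be an irreducible component
of this closure.  It suffices to treat the points of $J_0$ in a dense open subset of $T$.

The conditions which define a gluing datum are constructible and they hold on a dense
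subset of $T$.  So the geometric generic fibre over $T$ is a gluing datum, and by
\eqref{t_glue} it comes from a semi log canonical pair.  This pair and its normalisation
map are defined over a finite extension of $\C(T)$.  Hence they spread out to a flat
projective family $(\cX,\Xi)\to T'$ and a finite morphism $\cY_{T'}\to\cX$, where $T'$ is
a smooth variety, \'etale over $T$, and $K_{\cX}+\Xi$ is $\Q$-Cartier and ample over
$T'$.  After shrinking $T'$, each fibre of $(\cX,\Xi)$ is semi log canonical, and its
gluing datum is the corresponding fibre of our family over $J$.  By the uniqueness in
\eqref{t_glue}, the pair attached to a point of $J_0$ in the image of $T'$ is a fibre of
$(\cX,\Xi)$.  This image is open and dense in $T$, which completes the induction.

Thus $\Fslc(n,d,I)$ is bounded.  Only finitely many coefficients occur in the fibres of
one family, and this gives $I_0$.
\end{proof}

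\begin{thebibliography}{99}

\bibitem{Alexeev94} V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat.
J. Math. \textbf{5} (1994), 779--810.

\bibitem{Ambro14} F.~Ambro, \emph{An injectivity theorem}, Compos. Math. \textbf{150}
(2014), 999--1023.

\bibitem{BP12} B.~Berndtsson and M.~P\u aun, \emph{Quantitative extensions of
pluricanonical forms and closed positive currents}, Nagoya Math. J. \textbf{205} (2012),
25--65.

\bibitem{Birkar12} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP},
Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

\bibitem{BCHM10} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~M\textsuperscript{c}Kernan,
\emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc.
\textbf{23} (2010), 405--468.

\bibitem{CP20} J.~Cao and M.~P\u aun, \emph{Infinitesimal extension of pluricanonical
forms}, arXiv:2012.05063.

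\bibitem{Deligne71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
\textbf{40} (1971), 5--57.

\bibitem{EV92} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV
Seminar 20, Birkh\"auser, 1992.

\bibitem{FG14} O.~Fujino and Y.~Gongyo, \emph{Log pluricanonical representations and the
abundance conjecture}, Compos. Math. \textbf{150} (2014), 593--620.

\bibitem{FKL16} M.~Fulger, J.~Koll\'ar and B.~Lehmann, \emph{Volume and Hilbert function
of $\mathbb{R}$-divisors}, Michigan Math. J. \textbf{65} (2016), 371--387.

\bibitem{HMX13} C.~D. Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{On the
birational automorphisms of varieties of general type}, Ann. of Math. \textbf{177}
(2013), 1077--1111.

\bibitem{HMX14} C.~D. Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{ACC for log
canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem{HMX18} C.~D. Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{Boundedness
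of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

\bibitem{HMX18s} C.~D. Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{Boundedness
of varieties of log general type}, Proc. Sympos. Pure Math. \textbf{97.1}, Amer. Math.
Soc., 2018; arXiv:1606.07715.

\bibitem{HX13} C.~D. Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent.
Math. \textbf{192} (2013), 161--195.

\bibitem{Hartshorne77} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem{HL26} Z.~Hu and K.~Liu, \emph{Invariance of log plurigenera in families of
compact K\"ahler manifolds}, arXiv:2611.34933.

\bibitem{Kollar13} J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips},
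J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem{KSB88} J.~Koll\'ar and N.~I. Shepherd-Barron, \emph{Threefolds and deformations
of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem{LM09} R.~Lazarsfeld and M.~Musta\c t\u a, \emph{Convex bodies associated to
linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem{Levine83} M.~Levine, \emph{Pluri-canonical divisors on K\"ahler manifolds},
Invent. Math. \textbf{74} (1983), 293--303.

\bibitem{LR26} Y.~Li and S.~Rao, \emph{Invariance of plurigenera under the good Zariski
decomposition assumption}, arXiv:2611.36175.

\bibitem{OpenAI26a} OpenAI, \emph{Minimal models and Mori fibre spaces for generalized
log canonical $\Q$-pairs}, preprint, September 2026, \texttt{github.com/openai/math}.

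\bibitem{OpenAI26b} OpenAI, \emph{Log abundance in characteristic zero}, preprint,
September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
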